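\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\title[Weighted Normal Operators on Simple Manifolds]{Weighted Normal Operators on Simple Manifolds via the Projective Model of Hyperbolic Space}
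\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Mazzeo and Monard that the singularly weighted normal operators of the geodesic X-ray transform on a simple manifold are isomorphisms of the space of functions smooth up to the boundary. In every dimension they have the same sharp mapping properties as on the Euclidean ball.
\end{abstract}

\maketitle

\section{Introduction}

A standard way to invert the geodesic X-ray transform
\[
If(c)=\int_c f\,ds
\]
is to compose it with a backprojection and solve the resulting normal equation. On a simple manifold $I$ is injective (\cite{Mu}, \cite{Sh}), and the normal equation is an elliptic pseudodifferential equation in the interior (\cite{SU}). The boundary is usually dealt with by enlarging the manifold. This yields sharp stability estimates (\cite{AS}), but it does not tell us between which spaces the normal operator of the original manifold is invertible. That information is needed, for example, to invert the Fisher information in the statistical theory of X-ray transforms (\cite{MNP19}, \cite{MNP21}). Here we supply it for the whole family of weighted normal operators introduced by Mazzeo and Monard.

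Let $(M^{n+1},g)$, $n\geq1$, be \emph{simple}: $M$ is compact with strictly convex boundary, and each $\exp_x$ is a diffeomorphism from its maximal domain onto $M$. Choose a slightly larger simple manifold $M_1$. The oriented geodesics of $M_1$ which meet $M$ form a compact manifold with boundary $\cG$, with Liouville measure $dc$. Its boundary consists of the geodesics tangent to $\p M$, and the squared length of $c\cap M$ is a boundary defining function. The space $C^\infty(\cG)$ is the one denoted $C^\infty_\alpha$ in \cite{PU}. We allow a weight $W\in C^\infty(SM;GL(\nu,\C))$ and set
\[
If(c)=\int W(c,\dot c)f(c)\,ds,\qquad
I^\sharp w(x)=\int_{S_xM}W(x,v)^*w(c_{x,v})\,dv .
\]
Given boundary defining functions $r$ for $M$ and $p$ for $\cG$, and $\g>-1$, the \emph{weighted normal operator} is
\begin{equation}\label{N}
N=I^\sharp\,p^{-\g-1/2}\,I\,r^\g .
\end{equation}

For $W=1$, Mazzeo and Monard \cite{MM} showed that $N$ maps $C^\infty(M)$ to itself, and conjectured that it is an isomorphism. The cases known to us are the following. For $\g=-1/2$ the weight on $\cG$ disappears, and Monard, Nickl and Paternain \cite{MNP19} proved the isomorphism property on simple manifolds by means of the transmission condition. For other $\g$ the existing proofs rest on explicit singular value decompositions. They cover the Euclidean ball (\cite{Lo}, \cite{Ma}), geodesic disks of constant curvature with particular choices of $r$ and $p$ (\cite{Mo20} for $\g=0$, \cite{MMZ} for all $\g$), and compactly supported attenuations on the Euclidean disk for $\g=0$ (\cite{MNP21}). See \cite{Mo23} for a survey, and \cite{EMZ}, \cite{EGr} for related mapping properties on hyperbolic and asymptotically hyperbolic spaces.

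\begin{theorem}\label{thm:main}
Let $(M,g)$ be a simple manifold of dimension at least $2$, and suppose that $I$ is injective on $C^\infty(M)$. Then for all $\g>-1$ and all defining functions $r$, $p$, the operator $N$ is an isomorphism of $C^\infty(M)$.
\end{theorem}

\noindent
Injectivity holds for $W=1$, so the conjecture is true. It also holds for every $W$ if $\dim M\geq3$ and $M$ carries a strictly convex function (\cite{PSUZ}).

Theorem~\ref{thm:main} comes from a sharper statement. Identify $M$ with the closed unit ball by any diffeomorphism, and take $r=1-|x|^2$. Multiply $I^\sharp$ by $dv_g/dx$, so that it is the adjoint of $I$ for the measures $dx$ and $dc$. Then $N$ is symmetric for
\[
\langle f,f'\rangle=\int_Mf\cdot\overline{f'}\,r^\g dx .
\]
Let $\cV_k$ be the space of polynomials of degree at most $k$ orthogonal to those of lower degree, and let $f_k$ be the component of $f$ in $\cV_k$. Denote by $N_e$ the operator \eqref{N} for the Euclidean metric, $W=1$ and $p=1-\operatorname{dist}(0,c)^2$. It preserves each $\cV_k$ and is positive definite there. For $s\in\R$ let $\cH^s$ and $\cH^s_*$ be the completions of the polynomials in the norms
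\[
\|f\|_s^2=\sum_k(1+k)^{2s}\langle N_ef_k,f_k\rangle,\qquad
\|f\|_{s,*}^2=\sum_k(1+k)^{2s}\langle N_e^{-1}f_k,f_k\rangle .
\]
These spaces do not involve $g$, $W$ or $p$.

\begin{theorem}\label{thm:scale}
Under the hypotheses of Theorem~\ref{thm:main}, $N:\cH^s\to\cH^s_*$ is an isomorphism for every $s\in\R$.
\end{theorem}

The case $\g=0$ includes the normal operator for the unweighted measure on the inward pointing boundary $\p_+SM$. On the disk, let $\widetilde H^s$ be the Zernike scale of \cite{Mo20}, with squared norm $\sum(1+k)^{2s}\|f_k\|^2_{L^2}$.

\begin{corollary}\label{cor:standard}
Let $(M,g)$ be simple and $W=1$, and let $I^*$ be the adjoint of $I:L^2(M)\to L^2(\p_+SM)$. Then $I^*I$ is an isomorphism of $C^\infty(M)$. If $\dim M=2$, it is an isomorphism $\widetilde H^s\to\widetilde H^{s+1}$ for every $s\in\R$.
\end{corollary}

The idea of the proof comes from Eptaminitakis and Graham \cite{EG}. To study an asymptotically hyperbolic metric with defining function $\rho$, they take $r=\rho^2$ as a new defining function and make a projective change of connection. Infinity then becomes a strictly convex boundary. The new connection differs from a model connection by a term whose effect on the normal operator is small near the boundary, and a stability estimate for the model absorbs this error.

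We use the same two steps in the opposite direction. Under the dilations $(r,y)\mapsto(\la^2r,\la y)$, the connection at any strictly convex boundary converges to the projective connection of hyperbolic space. The dilations are hyperbolic isometries, and the singular weights in \eqref{N} are homogeneous under them. So we split $N$ into the contributions of geodesics of length about $\la=2^{-j}$. After dilation, each piece is a pseudodifferential operator within $O(\la)$ of a hyperbolic one. Ellipticity controls each piece up to a smoothing error, and a stability estimate for hyperbolic space allows the infinitely many errors to be summed. It follows that $\langle Nf,f\rangle$ is comparable to $\langle N_ef,f\rangle$. The same comparison shows that $N$ commutes to leading order with the Zernike operator, whose eigenspaces are the $\cV_k$. This takes the place of the exact commutation used in \cite{Mo20} and \cite{MMZ}.

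Section~\ref{sec:geometry} identifies the hyperbolic limit. Section~\ref{sec:away} treats geodesics which stay away from $\p\cG$, and Section~\ref{sec:models} treats the two models. In Section~\ref{sec:energy} we carry out the perturbation argument, state the commutator estimate (Proposition~\ref{prop:comm}), and derive the theorems from it. That estimate is proved in Section~\ref{sec:comm}.

We keep the normalizations of Theorem~\ref{thm:scale} from now on. Changing $r$ or the density only composes $N$ with multiplications by positive smooth functions, so Theorem~\ref{thm:main} is unaffected. Functions take values in $\C^\nu$, and $\la$ ranges over $\{1,\frac12,\frac14,\dots\}$. We write $a=\g+\frac12$ and $(\cdot,\cdot)$ for the unweighted $L^2$ pairing. For $f\in C^\infty(M)$ we write $u=r_+^\g f$ for the extension of $r^\g f$ by zero, and likewise $u'=r_+^\g f'$. Since $\g>-1$, we have $u\in L^1\cap H^{-1/2}$.

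\section{Strictly Convex Boundaries and Hyperbolic Infinity}\label{sec:geometry}

Take $M_1$ to be a slightly larger ball, and extend $W$ invertibly to $SM_1$. Near $\p M$ we use coordinates $(r,y)$, where $y=(y^\alpha)$ are local coordinates for $x/|x|$; the index $0$ refers to $r$. Strict convexity says that $\kappa=-\frac12\nabla dr|_{T\p M}$ is positive definite.

Along a geodesic close to $\p\cG$, the function $r$ has exactly one critical point, a nondegenerate maximum. Such geodesics are therefore smoothly parametrized by the point $(p,y)$ where the maximum occurs and the direction $\w\in\Sph^{n-1}$ there. In particular $p=\max_cr$ is a defining function near $\p\cG$. We may assume that it agrees there with the function $p$ in \eqref{N}, since a positive smooth factor on $\cG$ can be absorbed in $W$. The measure $dc$ is a positive smooth multiple of $dp\,dy\,d\w$.

By the Morse lemma with parameters, these geodesics can be written as
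\begin{equation}\label{curves}
c(t)=\big(p-t^2,\ y+tV(p,y,\w,t)\big),\qquad V(0,y,\w,0)=\w/|\w|_\kappa,
\end{equation}
with $V$ smooth. Put $A=W\,ds/dt$, which is smooth and invertible. The substitution $t=\sqrt p\,\sigma$ gives
\begin{equation}\label{T}
p^{-a}I(r^\g f)=\int_{-1}^1(1-\sigma^2)^\g\,\big(A\cdot f\circ c\big)(\sqrt p\,\sigma)\,d\sigma .
\end{equation}
The right side is smooth and even in $\sqrt p$, hence smooth in $p$. Its $C^k$ norm is bounded by the $C^{2k}$ norm of $f$. Geodesics in the interior of $\cG$ cross $\p M$ transversally, so $I(r^\g f)$ is smooth there too. Since $I^\sharp$ maps $C^\infty(\cG)$ to $C^\infty(M)$, we recover the fact from \cite{MM} that $N$ is continuous on $C^\infty(M)$. Its quadratic form is
\[
Q(f):=\langle Nf,f\rangle=\int_\cG p^{-a}|Iu|^2\,dc .
\]

Given $y_*\in\p M$, center the coordinates at $y_*$ and define \emph{rescaled coordinates} by $r=\la^2R$, $y=\la Y$. We write
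\[
D_\la f(R,Y)=f(\la^2R,\la Y),\qquad u_\la=\la^{(n+3)/2-\g}D_\la u .
\]
Statements which are uniform in $y_*$ refer to translates of a fixed finite atlas.

\begin{lemma}\label{lm:limit}
In rescaled coordinates the Levi-Civita connection of $g$ extends smoothly in $(\la,y_*)$ to $\la=0$. The only nonzero Christoffel symbols of the limit are $\Gamma^0_{\alpha\beta}=2\kappa_{\alpha\beta}(y_*)$.
\end{lemma}

\begin{proof}
The rescaled symbols are $\la^{e_i+e_j-e_k}\Gamma_{ij}^k(\la^2R,\la Y)$, with $e_0=2$ and $e_\alpha=1$. The exponent is positive except for $\Gamma^0_{\alpha\beta}=-(\nabla dr)_{\alpha\beta}$, where it is zero.
\end{proof}

The limit is exactly the projectively changed connection which \cite[Sections 2 and 4]{EG} associates to the hyperbolic metric
\[
\frac{dR^2}{4R^2}+\frac{\kappa(y_*)}{R}=\frac{d\rho^2+\kappa(y_*)}{\rho^2},\qquad R=\rho^2 .
\]
After a linear change of $Y$ we may take $\kappa(y_*)$ to be Euclidean. The curves \eqref{curves} then converge to the parabolas $(P-t^2,Y+t\w)$, $P=p/\la^2$, which are the semicircles of the upper half-space. The limiting exponential map $v\mapsto X+v-(|v'|^2,0)$, $v=(v^0,v')$, is a diffeomorphism. So for small $\la$ the rescaled exponential maps are diffeomorphisms on any given compact set. The limiting transform is
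\begin{equation}\label{I0}
I_0U(P,Y,\w)=\int_\R U(P-t^2,Y+t\w)\,dt .
\end{equation}
The power of $\la$ in $u_\la$ is chosen so that, for any function $b\geq0$,
\begin{equation}\label{scaling}
\int b(P)P^{-a}|I_0u_\la|^2\,dP\,dY\,d\w=\int b(p/\la^2)\,p^{-a}|I_0u|^2\,dp\,dy\,d\w .
\end{equation}

\section{Estimates Away from the Glancing Geodesics}\label{sec:away}

We say that a family of operators is \emph{bounded in $\Psi^m_\Lambda$} if the full symbols are bounded in $S^m_{1,0}$, and bounded in $S^{-\infty}$ outside each conic neighborhood of the closed conic set $\Lambda$. All kernels are supported within a fixed distance of the diagonal. The following fact is standard.

\begin{lemma}[\cite{SU}, \cite{FSU}]\label{lm:pdo}
Consider a smooth connection on an open subset of $\R^{n+1}$ and a smooth compactly supported amplitude $B(x,v,t)$. Suppose that each $\exp_x$ is a diffeomorphism on a star-shaped open set containing the vectors $tv$ with $(x,v,t)\in\supp B$. Then
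\[
U\mapsto\int_{\Sph^n}\int_\R B(x,v,t)\,U(\exp_xtv)\,dt\,dv
\]
belongs to $\Psi^{-1}$, with principal symbol $2\pi\int B(x,v,0)\delta(\zeta\cdot v)\,dv$. Its microsupport lies in the set of $(x,\zeta)$ such that $\zeta\cdot v=0$ for some $(x,v,0)\in\supp B$.
\end{lemma}

\noindent
Indeed, the substitution $\exp_xtv=x+t'v'$ expresses the full symbol as $\iint B'e^{it'v'\cdot\zeta}dt'dv'$ with $B'$ smooth, and stationary phase applies. This formula also shows that if the data depend smoothly on parameters, then all parameter derivatives are locally bounded in $\Psi^{-1}_\Lambda$. Here $\Lambda$ is any closed conic set containing the indicated conormals for all values of the parameters.

We use the next lemma in two settings. In the first, $F=M$ and all kernels have compact support in the interior of $M_1$. In the second, $F=\{R\geq0\}\subset\R^{n+1}$, the kernels and $\Lambda$ are supported where $R$ is bounded, and $G$ and $\Lambda$ are invariant under translation in $Y$.

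\begin{lemma}\label{lm:positive}
Let $G\in\Psi^{-1}$ be a nonnegative operator which is elliptic on the part of $\Lambda$ over $F$. Let $K$ range over a bounded set in $\Psi^{-1}_\Lambda$. For any $L$ and all $U,U'\in H^{-1/2}$ supported in $F$,
\[
|(KU,U')|^2\leq C\big((GU,U)+\|U\|^2_{H^{-L}}\big)\big((GU',U')+\|U'\|^2_{H^{-L}}\big).
\]
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality for $G$ gives $\|GU\|^2_{H^{1/2}}\leq C(GU,U)$. Choose $E\in\Psi^0$ microsupported in the elliptic set of $G$ and microlocally equal to the identity near the part of $\Lambda$ over $F$. A parametrix gives
\[
\|EU\|_{H^{-1/2}}\leq C\|GU\|_{H^{1/2}}+C\|U\|_{H^{-L}} .
\]
This bounds $(KEU,EU')$. The remainder $K-E^*KE$ is uniformly smoothing over a neighborhood of $F$.
\end{proof}

Simplicity and injectivity enter through the following lemma. Fix $\ell=n+3$.

\begin{lemma}\label{lm:long}
For $f\in C^\infty(M)$ one has $\|u\|^2_{H^{-\ell}}\leq CQ(f)$. If $\Lambda\cap N^*\p M=\emptyset$ and $K$ ranges over a bounded set in $\Psi^{-1}_\Lambda$, then
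\[
|(Ku,u')|^2\leq CQ(f)Q(f').
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:pdo}, $I^\sharp I$ is elliptic in the interior of $M_1$. A distribution supported in $M$ which it annihilates is smooth, hence in the kernel of $I$, hence zero. So the compact term in the elliptic estimate can be dropped. As $L^1\subset H^{1-\ell}$, we obtain
\[
\|u\|_{H^{-\ell}}\leq C\|I^\sharp Iu\|_{L^1(M_1)}\leq C\|Iu\|_{L^1(\cG)}\leq CQ(f)^{1/2}.
\]
The last step uses the integrability of $p^a$.

Each covector over $M$ outside $N^*\p M$ is conormal to a geodesic with $p>0$. By compactness there is $0\leq\vartheta\in C_c^\infty(\cG^\circ)$ such that $G=I^\sharp\vartheta I$ is elliptic on the part of $\Lambda$ over $M$. We cut $G$ off on both sides outside a neighborhood of $M$. Since $(Gu,u)\leq CQ(f)$, Lemma~\ref{lm:positive} gives the second assertion.
\end{proof}

\section{The Euclidean and Hyperbolic Models}\label{sec:models}

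Let $Z$ stand for any of the rotation fields $x_i\p_j-x_j\p_i$, $i<j$. The Zernike operator is
\[
\cL f=f-r^{-\g}\operatorname{div}\big(r^\g(\nabla f-(x\cdot\nabla f)x)\big),
\]
with Euclidean gradient and divergence. It has polynomial coefficients, is symmetric on $C^\infty(M)$ for $\langle\cdot,\cdot\rangle$, and equals $1+k(k+n+1+2\g)$ on $\cV_k$ (see \cite{DX}). With $m_0=r^\g(1-r)^{(n-1)/2}$ it reads
\begin{equation}\label{polar}
\cL=1-4m_0^{-1}\p_r\,r(1-r)m_0\,\p_r-(1-r)^{-1}\textstyle\sum Z^2 .
\end{equation}
Thus in rescaled coordinates $\la^2\cL$ is smooth down to $\la=0$. Its limit is the sum of a constant coefficient elliptic operator in $Y$ and $-4\cB_\g$, where
\[
\cB_\g=R\p_R^2+(\g+1)\p_R .
\]
Let $\cL^\dagger$ be the formal adjoint of $\cL$ for $dx$. The symmetry of $\cL$ means that
\begin{equation}\label{dagger}
\cL^\dagger(r_+^\g f)=r_+^\g\cL f
\end{equation}
as distributions across $\p M$.

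\begin{lemma}\label{lm:euclid}
The operator $N_e$ preserves $\cV_k$, and $C^{-1}(1+k)^{-C}\leq N_e\leq C$ there. Consequently $\bigcap_s\cH^s=\bigcap_s\cH_*^s=C^\infty(M)$. Moreover $\|Zf\|_0\leq k\|f\|_0$ for $f\in\cV_k$.
\end{lemma}

\begin{proof}
For the line through $x$ with direction $v$, put $x^\perp=x-(x\cdot v)v$. Then $p=1-|x^\perp|^2$, and
\[
p^{-a}I(r^\g f)=\int_{-1}^1(1-\sigma^2)^\g f(x^\perp+\sqrt p\,\sigma v)\,d\sigma .
\]
Odd powers of $\sqrt p$ integrate to zero, so $N_e$ does not raise the degree of a polynomial. Being symmetric, it preserves $\cV_k$.

The upper bound follows from the Cauchy--Schwarz inequality on each line. For $f\in\cV_k$, the inequalities of Markov and Nikolskii give $\|f\|_{C^j}\leq C_j(1+k)^{C_j}\langle f,f\rangle^{1/2}$. Since $\langle f,f\rangle\leq C\|u\|_{H^{-\ell}}\|f\|_{C^\ell}$, the lower bound follows from Lemma~\ref{lm:long}. The same inequalities and the symmetry of $\cL$ show that $f$ is smooth exactly when its components decrease rapidly.

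Finally, $N_e$ commutes with rotations. So $Z$ is skew-adjoint on $(\cV_k,\|\cdot\|_0)$, and its eigenvalues there have modulus at most $k$.
\end{proof}

We turn to the hyperbolic transform \eqref{I0}. Let $U$ be supported in $R\geq0$. Take the Laplace transform in the first variable, with dual variable $z$, and the Fourier transform in $Y$, with dual variable $\eta$. For fixed $\w$, the operator $I_0$ becomes multiplication by
\begin{equation}\label{multiplier}
\mathfrak m(z,\eta)=\int_\R e^{-zt^2+it\eta\cdot\w}dt=\sqrt{\pi/z}\;e^{-(\eta\cdot\w)^2/4z},\qquad\operatorname{Re}z>0 .
\end{equation}
Fix a nonincreasing $\theta\in C^\infty(\R)$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Set
\[
Q_0(f)=\int\theta(p)\,p^{-a}|I_0u|^2\,dp\,dy\,d\w .
\]
The next lemma is the stability estimate which sums the smoothing errors over all scales.

\begin{lemma}\label{lm:stability}
There is an integer $L$ such that for any $\chi\in C_c^\infty(\R)$ and all $f\in C_c^\infty([0,1)\times\R^n)$,
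\[
\sum_\la\|\chi(R)u_\la\|^2_{H^{-L}}\leq C\big(Q_0(f)+\|u\|^2_{H^{-\ell}}\big).
\]
\end{lemma}

\begin{proof}
Let $J>\ell$ be a large integer and $L=3J+1$. We pair $\chi u_\la$ with $\phi$, where $\|\phi\|_{H^L}\leq1$. Since $u_\la$ vanishes for $R<0$, we are free to alter the test function there. Choose $e_j\in C_c^\infty((-2,-1))$ with $\int R^ie_j\,dR=\delta_{ij}$ for $0\leq i,j<2J$, and put
\[
\phi_1=\overline\chi\phi-\sum_je_j(R)\int R'^j(\overline\chi\phi)(R',Y)\,dR' .
\]
Then $(\chi u_\la,\phi)=(u_\la,\phi_1)$. The function $\phi_1$ is bounded in $H^L$ and has fixed compact support in $R$. Its Fourier transform $\widehat\phi_1(\xi,\eta)$ vanishes to order $2J$ at $\xi=0$.

Fix $\w$, and define $w(P,Y)$ by $\widehat w=\widehat\phi_1/\overline{\mathfrak m(i\xi,\eta)}$. By \eqref{multiplier},
\[
\big|\p_\xi^j\,\mathfrak m(i\xi,\eta)^{-1}\big|\leq C\langle\eta\rangle^{2j}\big(|\xi|^{1/2}+|\xi|^{1/2-2j}\big).
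\]
For $j\leq J$ the vanishing of $\widehat\phi_1$ compensates the singularity, so $\|\langle P\rangle^Jw\|_{H^J}\leq C$. Hence
\begin{equation}\label{decay}
\|\p^\alpha w(P,\cdot)\|_{L^2}\leq C\langle P\rangle^{-J},\qquad|\alpha|<J .
\end{equation}
Apply Plancherel's theorem to $e^{-\e P}I_0u_\la$ and $w$, and let $\e\to0$ using $|\mathfrak m|\leq\sqrt{\pi/|\xi|}$. This gives $(u_\la,\phi_1)=(I_0u_\la(\cdot,\cdot,\w),w)$.

Write $w=w_1+w_2$, with $w_1=\theta(\la^2P)w$, and let $b(P)=\min(P^{1/2},P^{-1})$. The function $P^ab^{-1}\langle P\rangle^{-2J}$ is integrable on $(0,\infty)$, because $a-\frac12=\g>-1$ and $J$ is large. So \eqref{decay} yields
\[
|(I_0u_\la,w_1)|^2\leq C\int\theta(\la^2P)\,b(P)P^{-a}|I_0u_\la(P,Y,\w)|^2\,dP\,dY .
\]

The other term is the pairing of $u_\la$ with $\int w_2(R+t^2,Y-t\w)\,dt$. Now $w_2$ is supported in $P\geq\la^{-2}$. By \eqref{decay}, this integral has $H^\ell$ norm $O(\la^{2J-3})$ on the strip $-1\leq R\leq2\la^{-2}$, which contains a unit neighborhood of $\supp u_\la$. Also $\|u_\la\|_{H^{-\ell}}\leq\la^{-C}\|u\|_{H^{-\ell}}$, with $C$ independent of $J$. For $J$ large we conclude that $|(I_0u_\la,w_2)|\leq C\la\|u\|_{H^{-\ell}}$.

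Take the supremum over $\phi$, average in $\w$, and use \eqref{scaling}:
\[
\|\chi u_\la\|^2_{H^{-L}}\leq C\int\theta(p)\,b(p/\la^2)\,p^{-a}|I_0u|^2+C\la^2\|u\|^2_{H^{-\ell}} .
\]
Since $\sum_\la b(p/\la^2)$ is bounded, the lemma follows.
\end{proof}

\section{Comparison of Energies}\label{sec:energy}

Let $\cE$ be the set of nonzero covectors $\xi\,dR+\eta\cdot dY$ over $R\geq0$ which are conormal to a parabola with $P>0$. The condition is that $2t\xi=\eta\cdot\w$ for some $\w$ and $t$ with $R+t^2>0$. Therefore
\[
\cE=\{(R,\eta)\neq0\}\ \text{ if }n\geq2,\qquad
\cE=\{(R,\eta)\neq0,\ \xi\neq0\}\ \text{ if }n=1 .
\]
This set is relatively open, and it depends neither on $\kappa$ nor on the boundary coordinates. That is why two unrelated metrics can be compared.

\begin{definition}\label{def:adm}
A family $(K_\la)$ of operators on $C^\infty(M)$ is \emph{admissible of order $m$} if $K_\la f=(G_\la u)|_M$, where each $G_\la\in\Psi^m$ has microsupport disjoint from $N^*\p M$, and the following hold for small $\la$.
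\begin{enumerate}
\item The kernel of $G_\la$ is supported in $|r|,|r'|\leq C\la^2$, $\operatorname{dist}(y,y')\leq C\la$.
\item The rescaled operators $\widetilde G_\la=\la^{2\g-1}D_\la G_\la D_\la^{-1}$ are bounded in $\Psi^m_\Lambda$, uniformly in $\la$ and $y_*$. Here $\Lambda$ is invariant under translation in $Y$, is bounded in $R$, and its part over $R\geq0$ lies in $\cE$.
\end{enumerate}
\end{definition}

\noindent
The normalization is such that $\langle K_\la f,f'\rangle=(\jmath\,\widetilde G_\la u_\la,u'_\la)$, where $dx=\jmath\,dr\,dy$. A collection of families is \emph{uniformly admissible} if the microsupports and bounds can be chosen in common. The constants below are uniform on such collections.

Fix a small $\la_1$. For $\la\leq\la_1$ set
\[
N_{\leq\la}=I^\sharp\theta(p/\la^2)\,p^{-a}Ir^\g,\qquad N_\la=N_{\leq\la}-N_{\leq\la/2}.
\]
Thus $N_\la$ carries the cutoff $\beta(p/\la^2)$, where $\beta(P)=\theta(P)-\theta(4P)\geq0$ is supported in $[\frac14,2]$. Put $N_1=N-N_{\leq\la_1}$, and $N_\la=0$ for $\la_1<\la<1$. Then $Q(f)=\sum_\la\langle N_\la f,f\rangle$, and all terms are nonnegative.

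\begin{lemma}\label{lm:pieces}
The family $(N_\la)$ is admissible of order $-1$. Its rescaled operators extend smoothly in $(\la,y_*)$ to $\la=0$, with values in $\Psi^{-1}_\Lambda$. If $\kappa(y_*)$ is Euclidean, the limiting quadratic form on distributions supported in $R\geq0$ is
\begin{equation}\label{frozen}
\int\beta(P)P^{-a}|W_*(\w)I_0U|^2\,dP\,dY\,d\w,
\end{equation}
with $W_*$ smooth and invertible.
\end{lemma}

\begin{proof}
Lemma~\ref{lm:pdo} applies directly to $N_1$, since no geodesic with $p>0$ is tangent to $\p M$.

For $\la\leq\la_1$, multiply the kernel on both sides by a compactly supported function of $R$ equal to $1$ near $[0,2]$. This does not change $N_\la$, and condition (1) follows from \eqref{curves}. After $p$ is replaced by $\la^2P$ and $t$ by $\la t$, the curves \eqref{curves} become
\begin{equation}\label{rescaledcurves}
\big(P-t^2,\ Y+tV(\la^2P,\la Y,\w,\la t)\big).
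\end{equation}
These curves, the amplitude $A$ and the densities are smooth down to $\la=0$. This gives \eqref{frozen}, with $W_*$ a positive multiple of $A(0,y_*,\w,0)$.

At $\la=0$, the point and direction of \eqref{rescaledcurves} determine $(P,Y,\w,t)$ smoothly, and this persists for small $\la$. So the rescaled operator has the form in Lemma~\ref{lm:pdo}, for the connections of Lemma~\ref{lm:limit}. At $\la=0$ the conormals involved lie in $\cE$ over $R\geq0$. By compactness, a small conic neighborhood $\Lambda$ of them has the same property, and it contains the conormals for all $\la\leq\la_1$ if $\la_1$ is small.
\end{proof}

Let $X_\la$ be a maximal $\la$-separated subset of $\p M$.

\begin{proposition}\label{prop:energy}
If $(K_\la)$ is admissible of order $-1$, then
\begin{equation}\label{energy}
\sum_\la|\langle K_\la f,f'\rangle|\leq CQ(f)^{1/2}Q(f')^{1/2},\qquad f,f'\in C^\infty(M).
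\end{equation}
Also, for $\psi\in C_c^\infty(\R^{n+1})$ and small $\la$,
\begin{equation}\label{boxes}
\sum_{y_*\in X_\la}\|\psi u_\la\|^2_{H^{-L}}\leq CQ(f),
\end{equation}
where each term is computed in the rescaled coordinates centered at $y_*$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Fix $y_*$ and coordinates centered there in which $\kappa(y_*)$ is Euclidean. Let $f,f'$ be supported in a fixed compact subset of the chart.

Choose $0\leq\widetilde\beta\in C_c^\infty((0,\infty))$ equal to $1$ on a large interval. Then choose a real $\chi\in C_c^\infty(\R)$ equal to $1$ on a large interval containing $0$ and $\supp\widetilde\beta$. By the definition of $\cE$, the nonnegative operator $\chi I_0^*\widetilde\beta P^{-a}I_0\chi$ is elliptic on the part of $\Lambda$ over $R\geq0$. Lemma~\ref{lm:positive} shows that for small $\la$,
\[
|\langle K_\la f,f'\rangle|\leq C[u_\la][u'_\la],\qquad
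[U]^2=\int\widetilde\beta P^{-a}|I_0U|^2+\|\chi U\|^2_{H^{-L}} .
\]
We sum the first part of $[u_\la]^2$ by \eqref{scaling} and the second by Lemma~\ref{lm:stability}. Lemma~\ref{lm:long} bounds $\|u\|_{H^{-\ell}}$, as well as the terms for the finitely many remaining $\la$. Hence
\begin{equation}\label{local}
\sum_\la|\langle K_\la f,f'\rangle|\leq C\,(Q_0+Q)(f)^{1/2}\,(Q_0+Q)(f')^{1/2}.
\end{equation}

\emph{Step 2.} We show that $Q_0(f)\leq CQ(f)$ if $f$ is supported in $O=\{r<\delta,\ |y|<\delta\}$, for a small dyadic $\delta$.

Let $N^0_\la$ be the operator in the chart for which $\langle N_\la^0f,f\rangle$ is \eqref{frozen} at $U=u_\la$. Let $\zeta\in C_c^\infty(\R^n)$ equal $1$ on the unit ball. By the smoothness in Lemma~\ref{lm:pieces}, the families
\[
\delta^{-1}\zeta(y/\delta)(N_\la-N_\la^0),\qquad\la\leq\delta,
\]
are admissible of order $-1$, uniformly in $\delta$. Using \eqref{local}, \eqref{scaling} and the invertibility of $W_*$, we get
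\[
\int\theta(p/\delta^2)\,p^{-a}|I_0u|^2\leq C\sum_{\la\leq\delta}\langle N_\la^0f,f\rangle\leq CQ(f)+C\delta\,(Q_0+Q)(f),
\]
with $C$ independent of $\delta$.

The rest of $Q_0(f)$ carries the cutoff $\theta(p)-\theta(p/\delta^2)$, which has compact support in $p>0$. By Lemmas~\ref{lm:pdo} and \ref{lm:long} it is at most $C_\delta Q(f)$. As $Q_0(f)$ is finite, the term $C\delta Q_0(f)$ can be absorbed once $\delta$ is small. Thus each boundary point has a neighborhood $O$ such that \eqref{energy} holds for $f,f'$ supported in $O$.

\emph{Step 3.} We patch by the IMS localization formula. Cover $\p M$ by finitely many such neighborhoods. Choose finitely many real $\chi_i\in C^\infty(M)$ with $\sum\chi_i^2=1$. Take their supports so small that any two which share a boundary point lie in one of the sets $O$. Put
\[
\widehat Q(f)=Q(f)+\sum_iQ(\chi_if).
\]

Write $K_\la=\sum_{i,j}\chi_i(\chi_iK_\la\chi_j)\chi_j$. The families $\chi_iK_\la\chi_j$ are admissible. They vanish for small $\la$ unless the two supports share a boundary point. So Step 2, with Lemma~\ref{lm:long} for the remaining $\la$, gives \eqref{energy} with $\widehat Q$ in place of $Q$.

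In rescaled coordinates the derivatives of $\chi_i$ are $O(\la)$. Therefore
\[
\sum_i\chi_iN_\la\chi_i-N_\la=\sum_i\chi_i[N_\la,\chi_i]=\la K'_\la,
\]
with $(K'_\la)$ admissible of order $-1$. Use the estimate just proved for $\la\leq\la_0$, and Lemma~\ref{lm:long} for $\la>\la_0$. This gives
\[
\sum_iQ(\chi_if)\leq C\la_0\widehat Q(f)+C_{\la_0}Q(f).
\]
For small $\la_0$ we obtain $\widehat Q\leq CQ$, and \eqref{energy} follows.

For \eqref{boxes}, write $u=\sum\chi_i(\chi_iu)$. The supports of the functions $\psi$ have bounded overlap. Multiplication by $\chi_i$ and changes of boundary coordinates are uniformly bounded on the rescaled $H^{-L}$. So Lemma~\ref{lm:stability}, Step 2 and Lemma~\ref{lm:long} bound the left side by $C\widehat Q(f)$.
\end{proof}

\begin{corollary}\label{cor:equiv}
One has $C^{-1}\|f\|_0^2\leq\langle Nf,f\rangle\leq C\|f\|_0^2$ for $f\in C^\infty(M)$.
\end{corollary}

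\begin{proof}
Definition~\ref{def:adm} does not refer to the metric. Apply \eqref{energy} to the pieces of $N_e$ to get the first inequality. Exchange the roles of $N$ and $N_e$ to get the second.
\end{proof}

Let $\Pi_j$ be the projection onto the sum of the $\cV_k$ with $2^j\leq1+k<2^{j+1}$. It is orthogonal in each of our Hilbert spaces. The remaining ingredient, whose proof occupies Section~\ref{sec:comm}, is the following.

\begin{proposition}\label{prop:comm}
There is $\e>0$ such that for all integers $j,m\geq0$ and all $f=\Pi_jf$, with $\mu=2^{-j}$,
\begin{align}
\|(\mu^2\cL)^mNf\|_{0,*}&\leq C_m\|f\|_0,\label{offdiag}\\
\|[\mu^2\cL,N]f\|_{0,*}&\leq C\mu^\e\|f\|_0.\label{gain}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:scale}]
The map $N_e:\cH^s\to\cH^s_*$ is unitary. So we must show that $S=N_e^{-1}N$ is an automorphism of each $\cH^s$. By Corollary~\ref{cor:equiv}, $S$ is self-adjoint on $\cH^0$, with $C^{-1}\leq S\leq C$.

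In the operator norm of $\cH^0$, \eqref{offdiag} gives
\[
\|\Pi_iS\Pi_j\|\leq C_m2^{-2m|i-j|}
\]
for $i\geq j$, and self-adjointness gives it for $i<j$. Hence $S$ is bounded on every $\cH^s$.

This estimate also bounds $\|\Pi_i[\cL,S]\Pi_j\|$ by $C_m2^{2j}2^{-m|i-j|}$ for every $m$, while \eqref{gain} bounds it by $C2^{(2-\e)j}$. Taking the geometric mean shows that $[\cL,S]:\cH^{s+2-\e/2}\to\cH^s$ is bounded for all $s$. Therefore $[\cL^m,S]:\cH^{2m-\e/2}\to\cH^0$ is bounded.

The operators $S_t=1-t+tS$, $0\leq t\leq1$, are uniformly invertible on $\cH^0$. For $f\in\cH^{2m}$ we thus have
\[
\|f\|_{2m}\leq C\|S_t\cL^mf\|_0\leq C\|S_tf\|_{2m}+C\|f\|_{2m-\e/2}.
\]
Interpolate the last norm between $\|f\|_{2m}$ and $\|f\|_0\leq C\|S_tf\|_0$. We obtain $\|f\|_{2m}\leq C\|S_tf\|_{2m}$, uniformly in $t$. By the method of continuity, $S$ is invertible on $\cH^{2m}$. Interpolation and duality extend this to all $s$, which proves Theorem~\ref{thm:scale}. Theorem~\ref{thm:main} follows by Lemma~\ref{lm:euclid}.
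\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:standard}]
Let $\sigma_-(c)$ and $\sigma_+(c)$ be the absolute values of the normal component of $\dot c$ at entry and exit. The measure on $\p_+SM$ is $\sigma_-^{-1}dc$. Reversal of orientation preserves $If$ and $dc$, so
\[
\|If\|^2_{L^2(\p_+SM)}=\int_\cG\tfrac12(\sigma_-^{-1}+\sigma_+^{-1})|If|^2\,dc .
\]
By \eqref{curves}, $\sigma_\pm=\sqrt p\,q(p,y,\w,\pm\sqrt p)$ with $q$ smooth and positive. By evenness in $\sqrt p$, the weight is $p^{-1/2}$ times a positive smooth function on $\cG$. So $I^*I$ is of the form \eqref{N} with $\g=0$.

On the disk with $\g=0$, the operator $N_e$ is a constant times $(1+k)^{-1}$ on $\cV_k$ (\cite{Lo}, \cite{Mo20}). Hence $\cH^s=\widetilde H^{s-1/2}$ and $\cH^s_*=\widetilde H^{s+1/2}$. The space $\widetilde H^s$ consists of the elements of $H^s(\Sph^3)$ which depend only on the first factor of $\R^2\times\R^2$. It is therefore preserved by the factor $dv_g/dx$ and its inverse.
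\end{proof}

\section{Analysis of Commutators}\label{sec:comm}

A polynomial of degree about $1/\mu$ is smooth at the scale $r\sim\mu^2$, $y\sim\mu$. We treat geodesics longer than this scale by the symbolic calculus. For the shorter ones we use \eqref{T}, where a loss of derivatives does no harm. By Corollary~\ref{cor:equiv} and duality, \eqref{energy} says that
\begin{equation}\label{sum}
\Big\|\sum_\la b_\la K_\la f\Big\|_{0,*}\leq C\sup_\la|b_\la|\;\|f\|_0
\end{equation}
for finite sums, whenever $(K_\la)$ is admissible of order $-1$.

\subsection{The longer geodesics}

\begin{lemma}\label{lm:division}
If $(K_\la)$ is admissible of order $2m-1$, then
\begin{equation}\label{div1}
K_\la=K'_\la(\la^2\cL)^m+K''_\la,
\end{equation}
with $(K'_\la)$ and $(K''_\la)$ admissible of order $-1$. If $(K_\la)$ is admissible of order $0$, then for $\la\geq\mu$
\begin{equation}\label{div2}
K_\la=(\la/\mu)\big(K'_\la\,\mu^2\cL+K''_\la\big),
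\end{equation}
with $(K'_\la)$ and $(K''_\la)$ admissible of order $-1$, uniformly in $\mu$.
\end{lemma}

\begin{proof}
For small $\la$ we work in rescaled coordinates, using a partition of unity at unit scale in $Y$. For the finitely many other $\la$ we work in the coordinates $x$.

Over $M$, the operator $\cL^\dagger$ is elliptic outside $N^*\p M$. By \eqref{polar}, the rescaled symbol of $\la^2\cL^\dagger$ is comparable to $R\xi^2+|\eta|^2$ for bounded $R\geq0$. So it is uniformly elliptic on the part of $\Lambda$ over a neighborhood of $\{R\geq0\}$. Multiplying $G_\la$ on the right by a cutoff to this neighborhood does not change $K_\la$. A properly supported microlocal parametrix for $(\la^2\cL^\dagger)^m$, together with \eqref{dagger}, then gives \eqref{div1}.

For \eqref{div2}, let $t=\la/\mu\geq1$. Let $\varphi$ be the Fourier transform of a function in $C_c^\infty$ with integral $1$. The symbols $t^{-1}\varphi(\cdot/t)$ and $t(1-\varphi(\cdot/t))$ are bounded in $S^{-1}$ and $S^1$ respectively. Composing on the right with the corresponding Fourier multipliers gives
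\[
K_\la=tK^-_\la+t^{-1}K^+_\la,
\]
with $(K_\la^\pm)$ uniformly admissible of order $\pm1$. Now apply \eqref{div1} to $K_\la^+$, and note that $t^{-1}\la^2=t\mu^2$.
\end{proof}

\subsection{The shorter geodesics}

Let $\Omega_b=\{0\leq R\leq b,\ |Y|\leq b\}$. Consider a family $(K_\la)$ defined for small $\la$, and its rescaled operators $\widetilde K_\la=\la^{-1}D_\la K_\la D_\la^{-1}$. We call the family \emph{regular} if there is $b$ such that $\widetilde K_\la F$ vanishes for $R\geq b$, and for every $k$ there is $k'$ with
\[
\|\widetilde K_\la F\|_{C^k(\{R\geq0,\,|Y|\leq1\})}\leq C_k\|F\|_{C^{k'}(\Omega_b)},
\]
uniformly in $\la$ and $y_*$. Composition with $\la^2\cL$ on either side preserves regularity.

\begin{lemma}\label{lm:regular}
If $(K_\la)$ is regular, there is an integer $J$ such that for small $\la$
\[
\|K_\la f\|_{0,*}\leq C\|(1+\la^2\cL)^Jf\|_0 .
\]
\end{lemma}

\begin{proof}
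Let $\cF_j$ be the finite set of functions $D_\la\big((\la^2\cL)^i(\la Z)^\alpha f\big)$, where $(\la Z)^\alpha$ is a product of $|\alpha|$ rotation fields and $i+|\alpha|\leq j$. Let $b\geq1$, and let $\psi\in C_c^\infty(\R^{n+1})$ equal $1$ near $\Omega_{2b}$. We claim that for each $k$ there is $J$ with
\begin{equation}\label{hypo}
\|D_\la f\|_{C^k(\Omega_b)}\leq C\Theta,\qquad
\Theta:=\max_{F\in\cF_J}\|\psi R_+^\g F\|_{H^{-L}} .
\end{equation}

The operator $\la^2\cL$ is elliptic for $R>0$. Near a point with $R=R_0$, the operator $R_0\la^2\cL$ becomes uniformly elliptic after a further dilation by $R_0$ in $R$ and $\sqrt{R_0}$ in $Y$. This dilation changes Sobolev norms by at most a power of $R_0$. Interior estimates therefore give $J_0$ and $q>0$, independent of $J$, such that
\[
|F|+|\p_RF|\leq C\Theta R^{-q}\quad\text{on }\Omega_b,\qquad F\in\cF_{J-J_0}.
\]
Increase $q$ so that neither $q$ nor $q-\g$ is an integer.

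The rotation fields commute with $\cL$. So by \eqref{polar}, each $F\in\cF_j$ satisfies
\begin{equation}\label{ode}
\p_R\big(R^{\g+1}m_1\p_RF\big)=R^\g F^+,\qquad m_1=(1-\la^2R)^{(n+1)/2},
\end{equation}
where $F^+$ is a combination of elements of $\cF_{j+2}$ with uniformly smooth coefficients depending only on $R$.

Suppose $|F^+|\leq C\Theta R^{-q}$. If $q>\g+1$, integrate \eqref{ode} from $R=1$. If $q<\g+1$, integrate it from $R=0$; there is no boundary term because $F$ is smooth. In both cases $|\p_RF|\leq C\Theta R^{-q}$, and hence $|F|\leq C\Theta(1+R^{1-q})$. Repeating this a fixed number of times, we find that $|F|\leq C\Theta$ for $F\in\cF_{J-J_1}$, with $J_1$ independent of $J$.

The identity
\[
m_1\p_RF(R,Y)=\int_0^1\sigma^\g F^+(\sigma R,Y)\,d\sigma
\]
now bounds the $R$-derivatives inductively. The fields $\la Z$ commute with $\p_R$ and span the $Y$ directions, so they account for the other derivatives. This proves \eqref{hypo}.

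Use a partition of unity at unit scale about the points of $X_\la$, and extend $\widetilde K_\la D_\la f$ across $R=0$ with control of its $C^L$ norm. For suitable $b$ and $k'$ this gives
\[
|\langle K_\la f,f'\rangle|\leq C\sum_{y_*\in X_\la}\la^{(n+3)/2+\g}\|D_\la f\|_{C^{k'}(\Omega_b)}\,\|\psi u'_\la\|_{H^{-L}} .
\]
Note that $u_\la=\la^{(n+3)/2+\g}R_+^\g D_\la f$. By \eqref{hypo}, the Cauchy--Schwarz inequality and \eqref{boxes}, the sum is at most
\[
C\|f'\|_0\sum_{i+|\alpha|\leq J}\|(\la^2\cL)^i(\la Z)^\alpha f\|_0 .
\]
The bound on $Z$ in Lemma~\ref{lm:euclid} completes the proof.
\end{proof}

The next lemma uses the precise relation between the two exponents in \eqref{N}.

\begin{lemma}\label{lm:cancel}
The family $(N_{\leq\la})$ is regular. Moreover
\[
[\la^2\cL,N_{\leq\la}]=K_\la+\la K'_\la,
\]
where $(K_\la)$ is admissible of order $0$ and $(K'_\la)$ is regular.
\end{lemma}

\begin{proof}
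The rescaled operator $\la^{-1}D_\la N_{\leq\la}D_\la^{-1}$ is the composition of three maps. The first is the average \eqref{T} over the curves \eqref{rescaledcurves}. The second is multiplication by $\theta(P)$. The third is integration, with smooth amplitude, over the bounded set of $(t,\w)$ describing the curves through $(R,Y)$ with $P=R+t^2\leq2$. Each is bounded from some $C^{k'}$ to $C^k$ on boxes, and so is its derivative in $\la$, down to $\la=0$. This proves regularity. It also shows that the rescaled commutator differs from its value at $\la=0$ by $O(\la)$ in the same norms.

We compute that value in coordinates in which $\kappa(y_*)$ is Euclidean. Set
\[
T_\w F=P^{-a}I_0(R_+^\g F)(\cdot,\cdot,\w),\qquad
T_\w^*w=\int w(R+t^2,Y-t\w)\,dt .
\]
These are adjoint for the measures $R^\g dR\,dY$ and $P^adP\,dY$. The limit of the rescaled $N_{\leq\la}$ is a positive constant times
\[
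\widetilde N=\int_{\Sph^{n-1}}W_*(\w)^*W_*(\w)\,T_\w^*\,\theta(P)\,T_\w\,d\w .
\]

On the Laplace transform of $R_+^\g F$, the operator $\cB_\g$ acts as $-z^{1-\g}\p_zz^{1+\g}$. Since $a=\g+\frac12$, formula \eqref{multiplier} gives the operator identity
\[
-z^{1-a}\p_zz^{1+a}\,\mathfrak m=\mathfrak m\Big(-z^{1-\g}\p_zz^{1+\g}-\tfrac14(\eta\cdot\w)^2\Big).
\]
With $\cB_a=P\p_P^2+(a+1)\p_P$, this is a form of Darboux's equation for spherical means:
\[
\cB_aT_\w=T_\w\big(\cB_\g+\tfrac14(\w\cdot\p_Y)^2\big).
\]
The operators $\cB_\g$ and $\cB_a$ are symmetric for the respective measures on functions smooth up to the boundary. Hence also $T_\w^*\cB_a=(\cB_\g+\frac14(\w\cdot\p_Y)^2)T_\w^*$. Derivatives in $Y$ commute with all these operators. So the limiting commutator is a constant times
\[
[\cB_\g,\widetilde N]=\int_{\Sph^{n-1}}W_*^*W_*\,T_\w^*\,[\cB_a,\theta]\,T_\w\,d\w .
\]

The operator $[\cB_a,\theta]=2P\theta'\p_P+(\cB_a\theta)$ has coefficients supported in $1\leq P\leq2$, and $\p_PI_0=I_0\p_R$. By Lemma~\ref{lm:pdo}, the limiting commutator therefore has the form $(G_1\p_R+G_0)R_+^\g$. Here $G_0,G_1\in\Psi^{-1}$ have microsupport in $\cE$ over $R\geq0$, uniformly in $y_*$.

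Multiply these limiting commutators on the left by a partition of unity at unit scale about the points $y_*\in X_\la$, undo the rescaling, and add. The result is an admissible family $(K_\la)$ of order $0$. By the first paragraph, the remainder is $\la$ times a regular family.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comm}]
The range of $\Pi_j$ is finite dimensional and $N$ preserves $C^\infty(M)$, so we may assume that $\mu$ is small. On this range, $\mu^2\cL$ is bounded uniformly in $j$.

To prove \eqref{offdiag}, write $N=N_{\leq\mu}+\sum_{\la>\mu}N_\la$. The family $(\la^2\cL)^mN_{\leq\la}$ is regular. So Lemma~\ref{lm:regular} at $\la=\mu$ bounds the first term. The family $(\la^2\cL)^mN_\la$ is admissible of order $2m-1$. So \eqref{div1} gives
\[
(\mu^2\cL)^mN_\la=K'_\la(\mu^2\cL)^m+(\mu/\la)^{2m}K''_\la,
\]
and \eqref{sum} bounds the sum over $\la>\mu$.

To prove \eqref{gain}, let $J$ be the integer which Lemma~\ref{lm:regular} assigns to the regular remainder in Lemma~\ref{lm:cancel}. Put $\e=1/(2J+2)$, and choose a dyadic $\la_*\in[\mu^{1-\e},2\mu^{1-\e}]$. Write $N=N_{\leq\la_*}+\sum_{\la>\la_*}N_\la$.

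If $N_\la f=G_\la u$, then by \eqref{dagger}
\[
[\la^2\cL,N_\la]f=\la^2(\cL G_\la-G_\la\cL^\dagger)u .
\]
The operators $\cL$ and $\cL^\dagger$ have the same scalar principal symbol, so this family is admissible of order $0$. For any admissible family of order $0$, \eqref{div2} and \eqref{sum} give
\[
\|(\mu/\la)^2K_\la f\|_{0,*}\leq C(\mu/\la)\|f\|_0,\qquad\la\geq\mu .
\]
This applies to $[\mu^2\cL,N_\la]$ for $\la>\la_*$, and to the admissible part of $[\mu^2\cL,N_{\leq\la_*}]$ given by Lemma~\ref{lm:cancel}. Summing the geometric series, these terms contribute at most $C(\mu/\la_*)\|f\|_0\leq C\mu^\e\|f\|_0$. By Lemma~\ref{lm:regular}, the regular part contributes at most
\[
C\la_*(\la_*/\mu)^{2J}\|f\|_0\leq C\mu^{1-(2J+1)\e}\|f\|_0=C\mu^\e\|f\|_0 .\qedhere
\]
\end{proof}

\end{document}
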